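\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Range of validity, first correction and breakdown of band edge scaling\\
in a one-dimensional correlated binary chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tight binding chain is considered whose site energies $\pm V$ change sign
between neighboring sites with probability $c$. At an energy $2-w$ near the
band edge, the localization length (LL) and the integrated density of states
(IDOS) are expected to scale with $\kappa=[V^2(1-c)/c]^{1/3}$. We prove that
both are given by the white noise scaling functions with a relative error
$O(\eta)$, where $\eta=(K/c)^2+(V/cK)^2$ and $K=\max(\kappa,\sqrt w)$. The
bound is uniform in $c$ and holds through the whole crossover from the edge
into the band. Scaling fails when $\eta\to\infty$. The first correction is
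found in closed form, and the curves collapse if and only if
$V/[c^2(1-c)]\to0$. Beyond this threshold the concentrations near $0$ and near
$1$ have different limits, which we determine. At the band edge itself this
gives the weak disorder asymptotics for every dependence of $c$ on $V$.
\end{abstract}

\maketitle

Disordered chains are the usual testing ground for the effect of correlations
on localization \cite{ik,russ,deych}. Their band edges are of special interest,
since ordinary perturbation theory fails there and a scaling law takes its
place \cite{dg}. Electrons in a binary alloy obey
\begin{equation}\label{tb}
(E-V\xi_n)\psi_n=\psi_{n+1}+\psi_{n-1},\qquad \xi_n=\pm1 ,
\end{equation}
and the same equation at $E=2$ describes spin waves of frequency $V$ in a
$\pm J$ Heisenberg chain \cite{sp}.

We study the stationary sequence in which $\xi_n=-\xi_{n-1}$ with probability
$c\in(0,1)$, independently on each bond. Let $\gamma=1/LL$ be the largest
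Lyapunov exponent, $\mathcal N$ the fraction of states above $E$ (the IDOS),
and $\Gamma=\gamma-i\pi\mathcal N$ the complex Lyapunov exponent. We take
$V>0$ and write
\[
\epsilon=1-c,\qquad s=\frac{\epsilon}{c},\qquad \kappa=(sV^2)^{1/3},\qquad
w=2-E,\qquad X=\frac{w}{\kappa^2}.
\]

Avgin \cite{avgin} argued from the decimation scheme of Ref.~\cite{russ} that
$\Gamma/\kappa$ depends only on $X$, and approximated this dependence by the
coherent potential approximation (CPA). His data collapsed over a range that
shrinks as $c\to0$ or $1$. The size of that range, and the behavior outside it,
were left open. For $c<1/2$, Deych, Erementchouk and Lisyansky \cite{deych}
concluded from numerical and quasiclassical arguments that correlations matter
once the correlation length exceeds the LL.

The closest rigorous work is that of Sadel and Schulz-Baldes, on independent
\cite{ss1} and on strongly mixing \cite{ss2} potentials. For our chain,
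Ref.~\cite{ss2} gives the leading term of $\gamma$ at fixed $c$ and fixed $X$,
with relative error $O(V^{1/3}\ln^2V)$. It also gives the large $X$ law along
the curves $w\propto V^p$, $4/5<p<4/3$. These estimates are not uniform in $c$
or $X$ and do not include the IDOS. Pastur and Shamis \cite{ps} have recently
proved a positive lower bound on $\gamma$ for general Markov potentials, but
not its weak disorder asymptotics.

The white noise scaling function is known \cite{fl,halperin,dg,lgp}. Let
$\varphi_X(p)$, $p\ge0$, be the decaying solution of
$\varphi''=(X+ip/2)\varphi$ with $\varphi(0)=1$. It is proportional to
$\mathrm{Ai}[2^{-1/3}e^{i\pi/6}(p-2iX)]$ and has no zeros. The scaling function
is
\begin{equation}\label{omega}
\Omega(X)=i\varphi_X'(0)=\frac{I_{1/2}}{2I_{-1/2}}
-i\,\frac{\sqrt{\pi/2}}{I_{-1/2}},\qquad
I_j=\int_0^\infty t^j e^{-2Xt-t^3/6}\,dt .
\end{equation}
It satisfies $\Omega'=2(X+\Omega^2)$ and $\Omega(0)\simeq0.2893-0.5011i$, and
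$\Omega=-i\sqrt X+1/(8X)+O(X^{-5/2})$ for large $X$. Write $\asymp$ when a ratio
lies between two positive constants. On any half line $X\ge-M$, the integrals
give
\begin{equation}\label{size}
\Re\Omega\asymp(1+|X|)^{-1},\qquad -\Im\Omega\asymp(1+|X|)^{1/2},
\end{equation}
and show that the logarithmic derivatives of $\Re\Omega$ and $\Im\Omega$ are
$O((1+|X|)^{-1})$.

Our results are expressed through
\begin{equation}\label{eta}
K=\sqrt{\max(\kappa^2,w)},\qquad
\eta=\Big(\frac Kc\Big)^2+\Big(\frac V{cK}\Big)^2,\qquad
\delta=\frac{V}{c^2(1-c)} .
\end{equation}
Note that $\delta^{2/3}=\kappa/(c\epsilon)=V^2/(c\kappa)^2$. Below, $M\ge1$ is
arbitrary. The constants in $O(\cdot)$, and the meaning of ``small enough'',
depend on $M$ only. In particular they do not depend on $c$.

\medskip\noindent
(A) \emph{If $X\ge-M$ and $\eta$ is small enough, then}
\begin{equation}\label{A}
\gamma=\kappa\,\Re\Omega(X)\,[1+O(\eta)],\qquad
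\pi\mathcal N=-\kappa\,\Im\Omega(X)\,[1+O(\eta)] .
\end{equation}
\emph{Conversely, if $V\to0$, $w\to0$, $w\ge0$ and $\eta\to\infty$, then
$\gamma/[\kappa\Re\Omega(X)]\to0$.}

\medskip\noindent
(B) \emph{If $|X|\le M$ and $\delta$ is small enough, then}
\begin{equation}\label{B}
\Gamma=\kappa\,\Omega+\frac{V^2}{\kappa}
\Big[\frac{1-s^2}{4}\,\Omega'-\frac{1-3s^2}{24}\,\Theta\Big]
+O(\kappa\delta^{4/3}),
\end{equation}
\emph{where $\Theta=[(30+128X^3)\Omega'+24X-64X^2\Omega]/35$.}

\medskip\noindent
(C) \emph{Let $V\to0$, with $c$ depending on $V$ in any way. Then
$\Gamma/\kappa\to\Omega(X)$ for every fixed $X\ge0$ if and only if
$\delta\to0$.}

\medskip\noindent
(D) \emph{Let $V\to0$. Outside the scaling region there are the following
limits.}

(i) \emph{If $c\to0$, $\delta\to\Delta\in(0,\infty)$ and $w/c^2\to y>-\Delta$,
then $\Gamma/c$ tends to the complex Lyapunov exponent of
$\psi''=-[y-\Delta\xi(x)]\psi$, where $\xi(x)=\pm1$ flips at unit rate.}

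(ii) \emph{If $c\to1$, $\delta\to\Delta\in(0,\infty)$ and
$w/\epsilon^2\to y>-\Delta^2/4$, then $\Gamma/\epsilon\to i\varphi'(0)$, where
$\varphi$ is the decaying solution of}
\begin{equation}\label{FL}
\varphi''=\Big(y+\frac{\Delta^2}{4}+i\,\frac{1-\cos\Delta p}{p}\Big)\varphi,
\qquad\varphi(0)=1 .
\end{equation}

(iii) \emph{If $c\to0$, $\delta\to\infty$ and $w/V\to t\in(-1,1)$, then
$\Gamma/\sqrt V\to\frac12(\sqrt{1-t}-i\sqrt{1+t})$.}

(iv) \emph{If $c\to1$, $\delta\to\infty$ and $w/V^2\to t>-1/4$, then
$\gamma/\epsilon\to\frac12\ln[1+(1+4t)^{-1}]$ and
$\pi\mathcal N/V\to\sqrt{t+1/4}$.}

\medskip
The limit in (i) is the telegraph model, whose IDOS was calculated by
Benderskii and Pastur \cite{bp}. The limit in (ii) is a Frisch--Lloyd chain
\cite{fl} with scatterers $\pm\Delta$ and a shifted energy. The formula in
(iii) is the quasiclassical approximation of Ref.~\cite{deych}, which is proved
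here in the stated limit.

The proofs average test functions over the phase, as in
Refs.~\cite{pf,ss1,ss2}, and construct them by the Fourier method of
Refs.~\cite{fl,halperin}. Uniformity in $c$ comes from two exact identities,
Eqs.~(\ref{even}) and (\ref{odd}), which we derive first. Throughout, $V$ and
$|w|$ are small.

Since $-\xi$ has the same law as $\xi$, we may replace $E-V\xi_n$ by
$E+V\xi_n=\bar Ee^{\tau\xi_n}$, where $\tanh\tau=V/E$ and
$\bar E=\sqrt{E^2-V^2}$. Put $\bar E=2\cos k$, with $k$ real or imaginary, so
that
\begin{equation}\label{k}
\sin^2k=w+V^2/4-w^2/4 .
\end{equation}
With $\sigma=\mathrm{diag}(1,-1)$ and
$W=\left(\begin{smallmatrix}\bar E&-1\\1&0\end{smallmatrix}\right)$, the
transfer matrix at site $n$ is $e^{\tau\xi_n\sigma/2}We^{\tau\xi_n\sigma/2}$.
Hence $u_n=e^{-\tau\xi_n\sigma/2}(\psi_{n+1},\psi_n)^T$ obeys
\begin{equation}\label{rec}
u_n=W\,e^{\tau(\xi_n+\xi_{n-1})\sigma/2}\,u_{n-1}.
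\end{equation}
This is a pure chain that receives a kick only where the sign does \emph{not}
flip. The period two part of the potential, which dominates as $c\to1$, has
been absorbed exactly.

Choose a scale $q>0$. For $u=(u^1,u^2)^T$ use the coordinates
$x_1=(u^1+u^2)/2$ and $x_2=(u^1-u^2)/q$, and set
\[
\ell=\ln(x_1+ix_2),\qquad\theta=\Im\ell,\qquad
A=x_2\partial_{x_1},\qquad B=x_1\partial_{x_2}.
\]
Matrices act on functions by substitution, $(Wf)(u)=f(Wu)$. In these
coordinates $W$ has diagonal entries $\cos k$ and off-diagonal entries
$q\cos^2(k/2)$ and $-4q^{-1}\sin^2(k/2)$. Therefore $W$ acts as $e^J$ and the
kick $e^{\pm\tau\sigma}$ as $e^{\pm vY}$, where
\begin{equation}\label{JY}
\begin{gathered}
J=q(\alpha A-\beta B),\qquad \alpha=\frac k2\cot\frac k2,\qquad
\alpha\beta q^2=k^2,\\
Y=B+\frac{q^2}{4}A,\qquad v=\frac{2\tau}{q}.
\end{gathered}
\end{equation}

We follow $\theta$ continuously along these two flows, starting from a uniform
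angle independent of $\xi$. The kicks do not change the sign of $u^1$. The flow
of $J$ crosses the line $u^1=0$ only clockwise, once for each sign change of
$\psi$. By the oscillation theorem, $\langle\theta_n\rangle/n\to-\pi\mathcal N$.
Also, the angular average of $\ln|Tu|$ differs from $\ln\|T\|$ by a bounded
amount for any matrix $T$. Thus $\langle\ell(u_n)\rangle/n\to\Gamma$.

Let $\mu$ be a weak limit of the time averaged laws of
$(\theta_n\bmod\pi,\xi_n)$, and define
\[
m(g)=\int g\,d\mu,\qquad d(g)=\int\xi g\,d\mu .
\]
The letter $g$ will denote a smooth $\pi$-periodic function of $\theta$, and
$f$ a function of the form $\lambda\ell+g$ with $\lambda$ constant. Both $A$
and $B$ map any $f$ to a periodic function. Put
\[
\mathcal C=\cosh vY-1,\qquad \mathcal S=\sinh vY,\qquad
\mathcal R=1-W^{-1}+\epsilon\,\mathcal C .
\]
By Eq.~(\ref{rec}), the conditional mean increment of $W^{-1}f$ in one step is
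$\mathcal Rf+\epsilon\xi\mathcal Sf$. That of $\xi W^{-1}g$ is
$\xi(\mathcal R-2c)g+\epsilon\mathcal Sg$. Averaging over time gives
\begin{align}
\lambda\Gamma&=m(\mathcal Rf)+\epsilon\,d(\mathcal Sf),\label{even}\\
2c\,d(g)&=\epsilon\,m(\mathcal Sg)+d(\mathcal Rg).\label{odd}
\end{align}
With $\rho=1-2c$, the second identity can also be written as
\begin{equation}\label{odd2}
d\big((W^{-1}-\rho)g\big)=\epsilon\int\xi\,(e^{\xi vY}-1)g\,d\mu .
\end{equation}

We call a family of functions $f$ of order $O(x)$ if $\lambda$, $g$ and each
derivative of $g$ are bounded by a constant times $x$. An operator is $O(x)$ if
it maps $O(1)$ families to $O(x)$ families. The flow of a bounded combination
of $A$ and $B$ over a bounded time is $O(1)$. Taylor's formula with integral
remainder therefore justifies the operator expansions below. No regularity of
$\mu$ is needed.

Next we construct the test functions. Let $\phi$ be smooth on $p\ge0$, with all
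derivatives rapidly decreasing. With $z=x_2/x_1$, put
\[
\hat\phi=\int_0^\infty\phi(p)e^{-ipz}dp,\qquad
f_\phi=\phi(0)\,\ell+\Big[\frac{\phi(0)e^{-p}-\phi}{p}\Big]^{\wedge}.
\]
On functions of $z$ we have $B=\partial_z$ and $A=-z^2\partial_z$. Integration
by parts gives
\begin{equation}\label{four}
Bf_\phi=i\hat\phi,\qquad B^2f_\phi=\widehat{p\phi},\qquad
Af_\phi=i\phi'(0)+i\widehat{\phi''}.
\end{equation}
Since $\hat\phi=f_{-p\phi}$, both $A$ and $B$ preserve the class of functions
$\mathrm{const}+\hat\phi$. These functions are continuous at $z=\infty$, where
the vector field $A$ does not vanish. Hence $\hat\phi$ is smooth and periodic
in $\theta$. Uniform bounds on the decay of $\phi$ and its derivatives imply
$f_\phi=O(1)$.

We now prove Eqs.~(\ref{A}) and (\ref{B}). Consider two ranges: range I, where
$X\ge1$ and we take $q=\sqrt w$, and range II, where $|X|\le M$ and we take
$q=\kappa$. Put
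\[
a=q/c,\qquad b=v/c,\qquad r=a^2+b^4,\qquad \nu=sv^2/q .
\]
In both ranges $q\asymp K$, and $a^2+b^2\asymp\eta$ is small. From
Eqs.~(\ref{k}) and (\ref{JY}),
\[
v=\frac Vq[1+O(q^2)],\quad k^2=w+\frac{V^2}4+O(q^4),\quad
\alpha=1+O(q^2),\quad \nu=\frac{\kappa^3}{q^3}[1+O(q^2)].
\]
In range I, $\beta=1+O(\eta)$. In range II, $q\asymp sv^2$, $a=O(b^2)$ and
$\eta\asymp b^2\asymp\delta^{2/3}$. We shall often use $sq\le a$,
$s^2v^2\le b^2$ and $sv^2\le b^2$.

The first step is the bound
\begin{equation}\label{apriori}
d(g)=O(b)\qquad\text{for } g=O(1).
\end{equation}
In range II it follows from Eq.~(\ref{odd}), because $\mathcal S=O(v)$ and
$\mathcal R=O(q+v^2)$ give $d(g)=O(sv+a+b^2)$. In range I, $W$ is conjugate to
a rotation by a matrix that is bounded together with its inverse. All its
powers are then uniformly $O(1)$, so that
\[
(W^{-1}-\rho)^{-1}=\sum_{j\ge0}\rho^jW^{j+1}=O\big(1/\min(c,\epsilon)\big).
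\]
Equation (\ref{odd2}) gives $d(g)=O(\epsilon v/\min(c,\epsilon))$, which is
$O(v/c)$.

Using Eq.~(\ref{odd}) twice in Eq.~(\ref{even}), we find
\[
\lambda\Gamma=m\Big(\big[\mathcal R+\tfrac12\epsilon s\,\mathcal S^2
+\tfrac14s^2\mathcal{SRS}\big]f\Big)
+\frac{\epsilon}{4c^2}\,d(\mathcal R^2\mathcal Sf).
\]
For $f=O(1)$ the last term is $O(sv^2r)$, by Eq.~(\ref{apriori}). Up to errors
$O(v^2q^2+v^6)$,
\[
\mathcal C=\frac{v^2}2B^2+\frac{v^4}{24}B^4,\qquad
\mathcal S^2=v^2B^2+\frac{v^4}3B^4,\qquad
\mathcal{SRS}=v^2BJB+\frac{\epsilon v^4}2B^4 .
\]
Since $\epsilon(1+s)=s$, these terms combine to
\begin{equation}\label{eff}
\begin{gathered}
\lambda\Gamma=m\big((1-W^{-1})f\big)+m(Df)+O(sv^2r),\\
D=\frac{sv^2}{2}B^2+\frac{s(1+3s)v^4}{24}B^4+\frac{s^2v^2}{4}BJB .
\end{gathered}
\end{equation}
Let $L=J+\frac12sv^2B^2$ be the leading part of this operator. For periodic
$g=O(1)$, Eq.~(\ref{eff}) gives
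\begin{equation}\label{Lg}
m(Lg)=O\big(q^2+sv^2(a+b^2)\big).
\end{equation}

By Eq.~(\ref{four}),
\begin{equation}\label{Lf}
Lf_\phi=iq\alpha\,\phi'(0)
+iq\big[\alpha\phi''-(\beta+i\nu p/2)\phi\big]^{\wedge}.
\end{equation}
Let $\varphi$ be the decaying solution of
$\alpha\varphi''=(\beta+i\nu p/2)\varphi$ with $\varphi(0)=1$, and from now on
fix $f=f_\varphi$. A rescaling of $p$ turns $\varphi$ into an Airy solution
$\varphi_X$, with $k^2/\kappa_1^2$ in place of $X$, and gives
\begin{equation}\label{G0}
Lf=\Gamma_0\equiv\kappa_1\Omega(k^2/\kappa_1^2),\qquad
\kappa_1=q(\alpha^2\nu)^{1/3}=\kappa[1+O(q^2)] .
\end{equation}
Moreover $f=O(1)$. In range II this holds because $(\alpha,\beta,\nu)$ stays in
a compact set with $\alpha,\nu>0$. In range I, where $\nu$ may tend to zero, we
have $|\varphi|''\ge(\beta/\alpha)|\varphi|$. Hence $|\varphi|\le e^{-p/2}$, and
the differential equation gives uniform decay of all derivatives.

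Apply Eq.~(\ref{eff}) to $W^{1/2}f$. Since $Jf=\Gamma_0-\frac12sv^2B^2f$, we
have $J^2f=O(sv^2q)$ and $J^3f=O(sv^2q^2)$. Therefore
\begin{align*}
(1-W^{-1})W^{1/2}f&=Jf+O(sv^2q^2),\\
W^{1/2}f&=f+\tfrac12\Gamma_0-\tfrac14sv^2B^2f+O(sv^2q),\\
DW^{1/2}f&=Df-\tfrac18s^2v^4B^4f+O(sv^2r).
\end{align*}
The commutator $H=[B,A]$ satisfies $[B,H]=-2B$ and $[A,H]=2A$. It follows that
$BJB=\frac12(JB^2+B^2J)+q\alpha B$, and so
\[
BJBf=\tfrac12LB^2f-\tfrac12sv^2B^4f+q\alpha Bf .
\]
By Eq.~(\ref{Lg}), the first term on the right contributes $O(sv^2r)$ to
$\Gamma$. Collecting the rest, we obtain
\begin{equation}\label{master}
\Gamma=\Gamma_0+\frac{s(1-3s^2)v^4}{24}\,m(B^4f)
+\frac{s^2v^2q}{4}\,m(Bf)+O(sv^2r).
\end{equation}

The quantities $k^2/\kappa_1^2$ and $X$ differ by $O(\eta(1+|X|))$. By
Eq.~(\ref{size}) and the bounds on the logarithmic derivatives, the real and
imaginary parts of $\Gamma_0$ each agree with those of $\kappa\Omega(X)$ to
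relative order $\eta$. Their sizes are $\Re\Gamma_0\asymp sv^2$ and
$-\Im\Gamma_0\asymp q$, and $sv^2=O(q)$. The second term of Eq.~(\ref{master})
is $O(sv^2b^2)$ and the third is $O(qb^2)$. This proves Eq.~(\ref{A}) for the
IDOS, and also for $\gamma$ in range II.

In range I, $\gamma$ can be much smaller than $q$, and the real part of the
third term needs a better estimate. From $[J,H]=2J+4q\beta B$ we get
\[
4q\beta\,m(Bf)=m(JHf)-m(HJf)-2m(Jf).
\]
The first term on the right is $O(sv^2+q^2)$, by Eq.~(\ref{Lg}) with $g=Hf$.
The second term and the real part of the third are $O(sv^2)$, because
$Jf=\Gamma_0+O(sv^2)$. The third term of Eq.~(\ref{master}) thus has real part
$O(s^2v^2(sv^2+q^2))=O(sv^2\eta)$. This completes the proof of Eq.~(\ref{A}).

For (B) we evaluate the two averages in range II. There Eq.~(\ref{Lg}) reads
$m(Lg)=O(qb^2)$. For $\chi=p^n\varphi$ with $n\le3$, put
\[
\phi(p)=\varphi(p)\int_0^p\frac{dp'}{\varphi(p')^2}
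\int_{p'}^\infty\chi\varphi\,dp'' .
\]
By the Airy asymptotics, $|\phi|$ is at most a polynomial times $|\varphi|$,
and its derivatives decay rapidly as well. We have $\phi(0)=0$, and
Eq.~(\ref{Lf}) gives $Lf_\phi=iq\alpha(\int_0^\infty\chi\varphi\,dp-\hat\chi)$.
Since $(\alpha,\beta,\nu)=(1,X,1)+O(b^2)$, it follows that
\[
m(\widehat{p^n\varphi})=M_n+O(b^2),\qquad
M_n=\int_0^\infty p^n\varphi_X^2\,dp .
\]
The square $h=\varphi_X^2$ obeys $h'''=(4X+2ip)h'+ih$, with $h(0)=1$,
$h'(0)=-2i\Omega$ and $h''(0)=2(X-\Omega^2)$. Multiplying by $1,p,p^2,p^3$ and
integrating gives
\[
M_0=i\Omega',\quad 3iM_1=2i\Omega-4XM_0,\quad 5iM_2=2-8XM_1,\quad
7iM_3=6M_0-12XM_2 ,
\]
whence $M_3=\Theta$. Now $Bf=i\hat\varphi$ and $B^4f=-\widehat{p^3\varphi}$, so
$m(Bf)=-\Omega'+O(b^2)$ and $m(B^4f)=-\Theta+O(b^2)$. Finally,
Eq.~(\ref{G0}) gives
\[
\Gamma_0=\kappa\Omega+\frac{V^2}{4\kappa}\Omega'+O(\kappa b^4).
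\]
Substitution in Eq.~(\ref{master}) proves (B).

The analytic functions $\Omega'$ and $\Theta$ are linearly independent. Indeed
$\Theta(0)\ne0$, and for large $X$ we have $\Theta=M_3=O(X^{-2})$ while
$|\Omega'|\asymp X^{-1/2}$. After division by $\kappa\delta^{2/3}$, their
coefficients in Eq.~(\ref{B}) are $(c^2-\epsilon^2)/4$ and
$-(c^2-3\epsilon^2)/24$. These never vanish together on $0\le c\le1$. Therefore
\[
\sup_{0\le X\le1}|\Gamma/\kappa-\Omega(X)|\asymp\delta^{2/3}
\]
for small $\delta$, uniformly in $c$, and the order of the error in (A) cannot
be improved. At the band edge Eq.~(\ref{B}) becomes
\[
\Gamma=\kappa\,\Omega(0)+\frac{3-2s^2}{7}\,\Omega(0)^2\,\frac{V^2}{\kappa}
+O(\kappa\delta^{4/3}).
\]

We turn to the concentrations near $0$ and $1$, where scaling breaks down. For
$w\ge0$ we have $k^2\asymp w+V^2$. Choose $q=2\tan(k/2)$. Then
$J=-k\partial_\theta$ and $v\asymp V/k$ is bounded. Equation (\ref{even}) with
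$f=\ell$ becomes
\begin{equation}\label{rot}
\Gamma+ik=\epsilon\,m(\mathcal C\ell)+\epsilon\,d(\mathcal S\ell).
\end{equation}
Here $\mathcal C\ell=O(v^2)$ and $\mathcal S\ell=vY\ell+O(v^3)$, and $Y\ell$ is
a bounded combination of $1$ and $e^{-2i\theta}$. We have $d(1)=0$, and
Eq.~(\ref{odd2}) gives $(e^{-2ik}-\rho)\,d(e^{-2i\theta})=O(\epsilon v)$. Since
\[
|e^{-2ik}-\rho|^2=4(c^2\cos^2k+\epsilon^2\sin^2k)\asymp(c+k)^2,
\]
we obtain, uniformly in $c$,
\begin{equation}\label{crude}
\Gamma+ik=O\Big(\frac{\epsilon V^2}{k^2(c+k)}\Big).
\end{equation}
Also $\gamma=O(\sqrt V)$. For $w\ge V$ this follows from Eq.~(\ref{crude}). For
$0\le w\le V$ it follows from Eq.~(\ref{even}) with $q=\sqrt V$, for which $J$
and $v$ are $O(\sqrt V)$.

These bounds give the converse in (A). By Eq.~(\ref{size}),
$\kappa\Re\Omega\asymp sV^2/K^2$, so
\[
\frac{\gamma}{\kappa\Re\Omega}=O\Big(\frac{K^2}{k^2}\,\frac{c}{c+k}\Big).
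\]
Let $\eta\to\infty$. Passing to subsequences, it is enough to treat two cases.
Suppose first that $K/c$ is bounded. Then
$\kappa/(c\epsilon)\ge(V/cK)^2\to\infty$ forces $c\to1$ and $K/V\to0$, so
$K/k\to0$ and the ratio tends to zero. Suppose next that $K/c\to\infty$, which
forces $c\to0$. If $K=\sqrt w$, the ratio is $O(c/K)$. If $K=\kappa$, it is
$O(\sqrt V/\kappa)=O((c/\kappa)^{1/4})$. Both tend to zero.

In (C), sufficiency follows from (B). If $\delta\to\infty$ along a subsequence,
the converse in (A) shows that scaling fails at $X=0$. Otherwise we may assume
$\delta\to\Delta\in(0,\infty)$. Then $\kappa\to0$, and along a further
subsequence $c\to0$ or $c\to1$. If $c\to0$, Eq.~(\ref{crude}) gives
\[
\limsup\gamma/\kappa=O(\Delta^{-2/3}X^{-3/2}),
\]
which is smaller than $\Re\Omega\simeq1/(8X)$ for large $X$. If $c\to1$, it
shows that every limit point of $\pi\mathcal N/\kappa$ is
\[
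\sqrt{X+\Delta^{2/3}/4}+O(1/X).
\]
For large $X$ this exceeds $-\Im\Omega$ by an amount of order $X^{-1/2}$. This
proves (C).

For (D)(i), take $q=c$. Then $\mathcal R/c\to A-yB$ and
$\mathcal S/c\to\Delta B$. Equations (\ref{even}) and (\ref{odd}) show that any
weak limit of $\mu$ annihilates the generator
\[
\mathcal G=A-(y-\Delta\xi)B+(\text{flip of }\xi)-1
\]
on smooth periodic functions, and that $\Gamma/c$ tends to the corresponding
mean of $\mathcal G\ell$. This is the generator of the telegraph model. Its
evolution preserves smooth functions, so the limit measure is stationary. When
$\xi=-1$, the angle turns with a speed bounded away from zero, because
$y+\Delta>0$. From any initial state, the law at an independent exponential
time therefore dominates a fixed multiple of Lebesgue measure on $\{\xi=-1\}$.
By Doeblin's criterion the stationary law is unique. The averaging that led to
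Eq.~(\ref{even}) then identifies the mean of $\mathcal G\ell$ with the complex
Lyapunov exponent of that model.

For (D)(ii), take $q=\epsilon$. Then $v\to\Delta$, and Eq.~(\ref{odd}) gives
$d(g)=O(\epsilon)$. Hence
\[
\Gamma/\epsilon=m\Big(\big[A-(y+\Delta^2/4)B+\cosh\Delta B-1\big]f\Big)+o(1)
\]
for every fixed $f$ with $\lambda=1$. The coefficient in Eq.~(\ref{FL}) has a
positive constant real part and bounded derivatives. The Lax--Milgram lemma
gives a unique decaying solution $\varphi$, and as before it decays
exponentially with all its derivatives. Since $e^{\Delta B}$ shifts $z$ by
$\Delta$,
\[
(\cosh\Delta B-1)f_\varphi=\big[\varphi\,(1-\cos\Delta p)/p\big]^{\wedge}.
\]
By Eqs.~(\ref{four}) and (\ref{FL}), the function being averaged for
$f=f_\varphi$ is the constant $i\varphi'(0)$.

For (D)(iii), take $q=\sqrt V$ and use the two original transfer matrices. They
have the form $e^J$ with $\alpha\to1$ and $\beta\to t\pm1$. So they are
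conjugate, by matrices bounded with their inverses, to a rotation by
$k_1\simeq\sqrt{(1+t)V}$ and to $\mathrm{diag}(e^{k_2},e^{-k_2})$ with
$k_2\simeq\sqrt{(1-t)V}$. They act in alternating runs. The run lengths $n$ are
independent and geometric with mean $1/c$, and $c\ll k_{1,2}\ll1$.

A rotating run changes $\ell$ by $-ik_1n+O(1)$. Since
$\langle e^{2ijk_1n}\rangle\to0$ for each integer $j\ne0$, it leaves the
direction asymptotically uniform in the rotating frame, whatever the past. For
fixed small $\zeta$, the next run therefore starts within $\zeta$ of its
contracting direction with probability $O(\zeta)+o(1)$, independently of its
own length. On that event it changes $\ell$ by $O(1+k_2n)$, and otherwise by
$k_2n+O(\ln\zeta^{-1})$. A pair of runs has mean length $2/c$. The law of large
numbers for martingale differences gives
\[
\Gamma=\tfrac12(k_2-ik_1)+\sqrt V\,[O(\zeta)+o(1)]+O(c\ln\zeta^{-1}).
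\]
Letting $V\to0$ and then $\zeta\to0$ proves the claim.

For (D)(iv), take $q=2\tan(k/2)$ again. Then $k/V\to\sqrt{t+1/4}$,
$\epsilon/k\to0$ and $v\to v_0=(t+1/4)^{-1/2}$. Equation (\ref{even}) with
$\lambda=0$ gives $m(\partial_\theta g)=O(k+\epsilon/k)\to0$, so the law of
$\theta$ becomes uniform. Equation (\ref{odd}) gives $d(g)\to0$. By
Eq.~(\ref{rot}), $\pi\mathcal N=k+O(\epsilon)$ and
\[
\frac{\gamma}{\epsilon}\to\frac1{2\pi}\int_0^\pi
\ln\big[\cos^2\theta+(\sin\theta+v_0\cos\theta)^2\big]d\theta
=\frac12\ln\Big(1+\frac{v_0^2}{4}\Big).
\]
This completes the proof of (D).

At $E=2$, every sequence with $V\to0$ has a subsequence covered by (B) or (D).
The band edge asymptotics are therefore
\[
(\gamma,\ \mathcal N)\simeq
\begin{cases}
\big(\sqrt V/2,\ \sqrt V/2\pi\big), & V\gg c^2,\\[2pt]
\big(0.2893\,\kappa,\ 0.1595\,\kappa\big), & V\ll c^2(1-c),\\[2pt]
\big(\tfrac12(1-c)\ln2,\ V/2\pi\big), & V\gg1-c,
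\end{cases}
\]
joined by the two crossover functions (i) and (ii). In the last regime the LL
is independent of $V$ to leading order.

These results account for the trends reported in Ref.~\cite{avgin}. At fixed
$w>0$ we have $\delta^{2/3}=\sqrt{w/X}/[c(1-c)]$. Deviations at the small $X$
end of the curves thus set in near $X=w/[c(1-c)]^2$, and smaller $w$ is needed
as $c\to0$ or $1$. The CPA of that work gives $\kappa LL\simeq2.52$ and
$\mathcal N/\kappa\simeq0.179$ at $X=0$, whereas the exact limits are $3.46$
and $0.160$.

We have determined when the correlated binary chain follows the white noise
scaling law at its band edge. The window is $V/c\ll K\ll c$. Inside it, one
error bound covers the LL and the IDOS for all concentrations and through the
whole crossover in $X$, and the first correction is explicit. Although the
correlation length is symmetric about $c=1/2$, the breakdown is not. It occurs
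at $V\sim c^2$ on one side and at $V\sim1-c$ on the other, with different
limiting models. We have not treated the Lifshitz tail $X\to-\infty$, and the
list of limits in (D) is claimed to be exhaustive only at $E=2$.

\begin{thebibliography}{99}
\bibitem{ik} F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. \textbf{82},
4062 (1999).
\bibitem{russ} S. Russ, S. Havlin, and I. Webman, Philos. Mag. B \textbf{77},
1449 (1998).
\bibitem{deych} L. I. Deych, M. V. Erementchouk, and A. A. Lisyansky, Phys.
Rev. B \textbf{67}, 024205 (2003); arXiv:cond-mat/0210066.
\bibitem{dg} B. Derrida and E. Gardner, J. Phys. (Paris) \textbf{45}, 1283
(1984).
\bibitem{sp} R. B. Stinchcombe and I. R. Pimentel, Phys. Rev. B \textbf{38},
4980 (1988).
\bibitem{avgin} I. Avgin, \emph{Scaling behavior of a one-dimensional
correlated disordered electronic system}, arXiv:cond-mat/0512340.
\bibitem{ss1} C. Sadel and H. Schulz-Baldes, \emph{Scaling diagram for the
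localization length at a band edge}, arXiv:math-ph/0702051.
\bibitem{ss2} C. Sadel and H. Schulz-Baldes, \emph{Positive Lyapunov exponents
and localization bounds for strongly mixing potentials},
arXiv:math-ph/0702052, Theorem 1 and the discussion following it.
\bibitem{ps} L. Pastur and M. Shamis, \emph{Spectral theory of one-dimensional
Schr\"odinger operators with Markov, hidden Markov, and unbounded i.i.d.
potentials}, arXiv:2612.35773.
\bibitem{fl} H. L. Frisch and S. P. Lloyd, Phys. Rev. \textbf{120}, 1175
(1960).
\bibitem{halperin} B. I. Halperin, Phys. Rev. \textbf{139}, A104 (1965).
\bibitem{lgp} I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur,
\emph{Introduction to the Theory of Disordered Systems} (Wiley, New York,
1988).
\bibitem{bp} M. M. Benderskii and L. A. Pastur, Sov. Phys. JETP \textbf{30},
158 (1970).
\bibitem{pf} L. Pastur and A. Figotin, \emph{Spectra of Random and
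Almost-Periodic Operators} (Springer, Berlin, 1992).
\end{thebibliography}

\end{document}
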